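\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\br}{\mathbb R}
\newcommand{\ba}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathbb S^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\operatorname{T}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BMS}{\operatorname{BMS}}

\begin{document}

\title[Visible circles and the light cone]{Visible circles on the sphere and the light cone}
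\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a circle packing on the sphere preserved by a geometrically finite Kleinian group, we give a short proof of the asymptotic formula of Oh and Shah for the number of circles of spherical curvature less than $T$ meeting a given region. We deduce it from mixing by an exact unfolding and a linear identity in Minkowski space.
\end{abstract}

\maketitle

\section{Introduction}

A circle $C$ on the unit sphere $\S\subset\br^3$ has a spherical radius $0<\theta(C)\le\pi/2$ and a spherical curvature
$$\Curv(C):=\cot\theta(C).$$
By a circle packing we mean any set $\P$ of circles on $\S$; the circles may cross. We call $\P$ \emph{locally finite} if $\{C\in\P:\Curv(C)<T\}$ is finite for every $T$. Prompted by a question in \emph{Indra's pearls} \cite{MSW} on the number of circles large enough to be seen, Oh and Shah \cite{OS} determined the growth of
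$$N_T(\P,E):=\#\{C\in\P: C\cap E\neq\emptyset,\ \Curv(C)<T\},\qquad E\subset\S,$$
for packings invariant under a Kleinian group. The aim of this note is a short proof of their theorem.

To state it, we view $\S$ as the boundary of the Poincar\'e ball $\B$, whose center we call $o$. Throughout, $\G$ is a non-elementary Kleinian group: a discrete, torsion-free group of orientation preserving isometries of $\B$ which is not virtually abelian. We write $\Lambda$ for its limit set and $\delta>0$ for its critical exponent. We fix a Patterson--Sullivan density $\{\nu_x:x\in\B\}$ of dimension $\delta$, and let $m^{\BMS}_\G$ be the corresponding Bowen--Margulis--Sullivan measure (see Section \ref{prelim}). The group is \emph{geometrically finite} if it has a finite sided fundamental polyhedron.

A vector $u\in\T^1(\B)$ has a base point $\pi(u)$, and its geodesic has forward and backward endpoints $u^+,u^-\in\S$. The Busemann function is $\beta_\xi(x,y)=\lim_{p\to\xi}(d(x,p)-d(y,p))$. For a circle $C$, let $\hat C\subset\B$ be the hyperbolic plane it bounds, $C^\dagger$ the set of unit normal vectors to $\hat C$ (on both sides), and $\G_C$ the stabilizer of $C$ in $\G$.

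\begin{Def}[The skinning size \cite{OS}]\label{skin}
Give $C^\dagger$ the measure
$$d\sigma_C(u)=e^{\delta\beta_{u^+}(o,\pi(u))}\,d\nu_o(u^+).$$
If $\P$ is $\G$-invariant and $\{C_i\}$ represents its $\G$-orbits, put
$$\sk_\G(\P):=\sum_i\sigma_{C_i}(D_i),$$
where $D_i$ is a Borel fundamental domain for $\G_{C_i}$ in $C_i^\dagger$.
\end{Def}

\begin{Thm}[Oh--Shah \cite{OS}]\label{main}
Let $\G$ be geometrically finite, and let $\P$ be an infinite, locally finite circle packing which is a union of finitely many $\G$-orbits $\G(C_i)$. Assume at least one of the following:
\begin{enumerate}
\item $\G$ is convex cocompact;
\item the circles of $\P$ are pairwise disjoint;
\item each $C_i$ bounds an open disk disjoint from $\Lambda$.
\end{enumerate}
Then $\sk_\G(\P)$ and $|m_\G^{\BMS}|$ are positive and finite, and every Borel set $E\subset\S$ with $\nu_o(\partial E)=0$ satisfies
\begin{equation}\label{asym}
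\lim_{T\to\infty}\frac{N_T(\P,E)}{(2T)^{\delta}}
=\frac{\sk_\G(\P)}{\delta\cdot|m_\G^{\BMS}|}\cdot\nu_o(E).
\end{equation}
\end{Thm}

\begin{Rmk}\label{base}
Since $\Curv(C)=\sinh d(o,\hat C)$, local finiteness means that each compact subset of $\B$ meets only finitely many of the planes $\hat C$. The hypotheses are therefore invariant under conjugation. Moving any $x\in\B$ to $o$ gives the second form of the theorem in \cite{OS}:
$$\lim_{t\to\infty}e^{-\delta t}\,\#\{C\in\P:C\cap E\ne\emptyset,\ d(x,\hat C)<t\}
=\frac{\sk_\G(\P)}{\delta\cdot|m_\G^{\BMS}|}\cdot\nu_x(E).$$
\end{Rmk}

\begin{Ex}
An Apollonian packing, with a Kleinian group of finite index in its symmetry group, satisfies (3). The orbits of the defining circles of a classical Schottky group of genus at least two satisfy (1).
\end{Ex}

Geometric finiteness and conditions (1)--(3) serve only to make the two constants finite. We obtain \eqref{asym} from the following statement, whose planar counterpart appears in \cite{OSplane}.

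\begin{Thm}\label{general}
Let $\P$ be a locally finite $\G$-invariant circle packing. If $|m_\G^{\BMS}|<\infty$ and $\sk_\G(\P)<\infty$, then \eqref{asym} holds for every Borel set $E\subset\S$ with $\nu_o(\partial E)=0$.
\end{Thm}

Here is the idea. A unit tangent vector has a forward and a backward horosphere, and horospheres are naturally points of $\br^3-\{0\}$. For a small circle $C$ through $z$, the normal vectors to $\hat C$ aimed at a fixed distant set all have their backward horospheres within Euclidean distance $3$ of the single point $2\Curv(C)z$. A suitable test function gives these vectors total weight exactly one. So the equidistribution of $\sum_C\sigma_C$ under the geodesic flow is already a count of circles. That equidistribution follows from mixing by choosing a new backward endpoint at random.

The proof in \cite{OS} rests on the equidistribution of expanding surfaces toward the Burger--Roblin measure, established in \cite{OSorbit}, together with the strong wavefront lemma and a study of the sets to be counted in generalized Cartan coordinates. The most direct earlier route known to us is that of Parkkonen and Paulin \cite{PPcount}, who count common perpendiculars between general convex sets, extending work of Margulis \cite{Margulis} and Roblin \cite{Roblin}. They thicken two normal bundles, flow them toward each other, and construct a common perpendicular near each intersection, with estimates on its length and position. Here those estimates are replaced by Lemma \ref{linear}. The analysis of skinning measures in the cusps \cite{OSorbit,PPskin} is replaced by Proposition \ref{compact}. Spectral and transfer operator methods \cite{KO,PU,Edwards} treat the planar count for narrower classes of packings, in some cases with error terms.

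Beyond the definitions and elementary hyperbolic geometry, we use only the three classical facts in Theorem \ref{classical}. No counting or equidistribution theorem is assumed.

\section{Preliminaries and light cone coordinates}\label{prelim}

The measures $\nu_x$ of Patterson and Sullivan \cite{Patterson,Sullivan79} are finite, have support equal to the infinite set $\Lambda$, and satisfy
$$\gamma_*\nu_x=\nu_{\gamma x}\quad(\gamma\in\G),\qquad
d\nu_y(\xi)=e^{\delta\beta_\xi(x,y)}d\nu_x(\xi).$$
Hence $o$ may be replaced by any other point in Definition \ref{skin}, and $\gamma_*\sigma_C=\sigma_{\gamma C}$. We abbreviate $\nu=\nu_o$.

Write vectors of $\br\times\br^3$ as $x=(x_0,\bar x)$, and put $\la x,y\ra=-x_0y_0+\bar x\cdot\bar y$. We identify $\B$ with the hyperboloid $\{\la x,x\ra=-1,\ x_0>0\}$, so that $o=(1,0)$ and isometries act linearly. A point $\xi\in\S$ corresponds to the ray through the null vector $\tilde\xi:=(1,\xi)$, and
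\begin{equation}\label{buse}
e^{\beta_\xi(x,o)}=-\la x,\tilde\xi\ra .
\end{equation}
A unit tangent vector is a pair $u=(x,v)$ with $x\in\B$, $\la v,v\ra=1$ and $\la x,v\ra=0$. Its geodesic is $x\cosh t+v\sinh t$. Thus there are numbers $r^\pm(u)>0$ with
\begin{equation}\label{cone}
x+v=r^+(u)\,(1,u^+),\qquad x-v=r^-(u)\,(1,u^-).
\end{equation}
Pairing with $x$ gives $r^\pm(u)=e^{\beta_{u^\pm}(o,x)}$. The geodesic flow $g^t$ fixes $u^\pm$ and multiplies $r^\pm$ by $e^{\pm t}$. The map $u\mapsto(u^+,u^-,r^-)$ is a homeomorphism from $\T^1(\B)$ onto $(\S\times\S-\text{diagonal})\times(0,\infty)$.

\begin{Def}[The Bowen--Margulis--Sullivan measure]\label{bms}
In these coordinates, set
$$d\tilde m=(r^+r^-)^\delta\,d\nu(u^+)\,d\nu(u^-)\,\frac{dr^-}{r^-};$$
note that $dr^-/r^-$ is arc length along geodesics. This nonzero measure is invariant under $\G$ and $g^t$, and $m=m_\G^{\BMS}$ is the measure it induces on $\G\ba\T^1(\B)$.
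\end{Def}

A point $\zeta\in\Lambda$ is \emph{conical} if there are $\gamma_n\in\G$ and points $x_n\to\zeta$ on a geodesic ray such that $\{\gamma_nx_n\}$ is bounded in $\B$. Any ray ending at $\zeta$ may be used. It is \emph{bounded parabolic} if its stabilizer $\G_\zeta$ consists of parabolic elements and the identity, and acts cocompactly on $\Lambda-\{\zeta\}$.

\begin{Thm}\label{classical}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Sullivan \cite{Sullivan84})} If $\G$ is geometrically finite, then $|m|<\infty$.
\item[(b)] \textup{(Beardon--Maskit \cite{BM}; see also \cite{Bowditch})} If $\G$ is geometrically finite, then every point of $\Lambda$ is conical or bounded parabolic.
\item[(c)] \textup{(Rudolph \cite{Rudolph}, Babillot \cite{Babillot})} If $|m|<\infty$, then for $\phi,\psi\in L^2(m)$,
$$\lim_{t\to\infty}\int\phi\cdot(\psi\circ g^t)\,dm=\frac{m(\phi)\,m(\psi)}{|m|}.$$
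\end{enumerate}
\end{Thm}

By truncating $\phi$, part (c) extends to $\phi\in L^1(m)$ and bounded $\psi$.

For a circle $C$ with spherical center $c$ and radius $\theta$, put
$$v_C:=\frac{(\cos\theta,\,c)}{\sin\theta},\qquad
\rho_C(\xi):=|\la v_C,\tilde\xi\ra|=\frac{|c\cdot\xi-\cos\theta|}{\sin\theta}.$$
Then $\la v_C,v_C\ra=1$, the zero set of $\rho_C$ is $C$, and $C^\dagger$ consists of the unit tangent vectors $(x,v)$ with $v=\pm v_C$. The map $u\mapsto u^+$ is a homeomorphism from $C^\dagger$ onto $\S-C$. Pairing \eqref{cone} with $v$ gives, for $u\in C^\dagger$,
\begin{equation}\label{weight}
r^+(u)=\frac1{\rho_C(u^+)},\qquad d\sigma_C(u)=r^+(u)^\delta\,d\nu(u^+).
\end{equation}

The use of $v_C$ to make curvature a linear coordinate is classical (cf.\ \cite{LMW}). It yields the estimate on which our count is based.

\begin{Lem}\label{linear}
If $u\in C^\dagger$ and $r^+(u)\le1$, then for every $z\in C$,
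$$|\,r^-(u)\,u^- -2\Curv(C)\,z\,|\le3 .$$
\end{Lem}

\begin{proof}
Let $u=(x,v)$. By \eqref{cone}, $v_0=r^+-x_0\le0$, so $v_0=-\Curv(C)$. Since $z\in C$, we have $\bar v\cdot z=v_0$, and hence $|\bar v-v_0z|^2=|\bar v|^2-v_0^2=1$. Subtracting the two equations in \eqref{cone} gives
$$r^-u^- -2\Curv(C)z=r^+u^+-2(\bar v-v_0z),$$
which has norm at most $1+2$.
\end{proof}

\section{Finiteness of the skinning size}

\begin{Lem}\label{parabolic}
Under any of the conditions \textup{(1)--(3)} of Theorem \ref{main}, a parabolic element $h\in\G$ which fixes a point $\zeta\in C_i$ lies in $\G_{C_i}$.
\end{Lem}

\begin{proof}
In case (1) there are no parabolic elements. In case (2) the circles $hC_i$ and $C_i$ share the point $\zeta$, so they coincide. In case (3), send $\zeta$ to $\infty$. Then $h$ is a translation of the plane, and $C_i$ is a line bounding an open half-plane disjoint from $\Lambda$. If $hC_i\ne C_i$, the images of this half-plane under the powers of $h$ cover the plane. This forces $\Lambda\subset\{\zeta\}$, which is impossible.
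\end{proof}

The next proposition is the case of parabolic corank zero in the criterion of \cite{OSorbit}. We prove it by adapting the familiar argument that a conical point cannot lie on the boundary of a Dirichlet domain (cf.\ \cite{BM}).

\begin{Prop}\label{compact}
Let $\G$ be geometrically finite and $\G(C)$ locally finite. Suppose that every parabolic element of $\G$ with fixed point on $C$ lies in $\G_C$. Then some compact set $Z\subset\Lambda-C$ meets every $\G_C$-orbit in $\Lambda-C$. Consequently $\sk_\G(\G(C))<\infty$.
\end{Prop}

\begin{proof}
Let $j_\gamma(\xi):=e^{\beta_\xi(o,\gamma^{-1}o)}$. By \eqref{buse}, $\widetilde{\gamma\xi}=j_\gamma(\xi)\,\gamma\tilde\xi$. Therefore
\begin{equation}\label{cocycle}
|\la y,\widetilde{\gamma\xi}\ra|=j_\gamma(\xi)\,|\la y,\tilde\xi\ra|
\qquad\text{whenever }\gamma y=\pm y .
\end{equation}
In particular $\rho_C(\gamma\xi)=j_\gamma(\xi)\rho_C(\xi)$ for $\gamma\in\G_C$. Put
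$$Z:=\{\xi\in\Lambda-C: j_\gamma(\xi)\le2\text{ for all }\gamma\in\G_C\}.$$
As $\rho_C$ is bounded, each $\G_C$-orbit in $\Lambda-C$ has a point where $\rho_C$ is at least half its supremum over the orbit. Such a point lies in $Z$.

To see that $Z$ is compact, let $\xi_n\in Z$ converge to $\zeta\in\Lambda$. Then $j_\gamma(\zeta)\le2$ for all $\gamma\in\G_C$, so we need only exclude $\zeta\in C$. If $\zeta\in C$, Theorem \ref{classical}(b) leaves two cases.

Suppose $\zeta$ is conical. Take $x_n\to\zeta$ along a ray in $\hat C$, with $\{\gamma_nx_n\}$ bounded. The planes $\gamma_n\hat C$ all meet one compact set, so after passing to a subsequence they are all equal. Then $h_n:=\gamma_1^{-1}\gamma_n\in\G_C$, and $d(h_n^{-1}o,x_n)$ is bounded. Thus $\log j_{h_n}(\zeta)=\beta_\zeta(o,x_n)+O(1)\to\infty$, a contradiction.

Suppose $\zeta$ is bounded parabolic. Choose $h_n\in\G_\zeta\subset\G_C$ such that $h_n\xi_n$ stays away from $\zeta$. Each $h_n$ preserves the horospheres at $\zeta$, and so fixes $\tilde\zeta$. By \eqref{cocycle} with $y=\tilde\zeta$,
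$$j_{h_n}(\xi_n)=\frac{1-\zeta\cdot h_n\xi_n}{1-\zeta\cdot\xi_n}\to\infty,$$
contradicting $\xi_n\in Z$.

Hence $Z$ is compact, and \eqref{weight} gives $\sk_\G(\G(C))\le\int_Z\rho_C^{-\delta}\,d\nu<\infty$.
\end{proof}

\section{Expansion of the skinning measure}

In this section and the next, we assume the hypotheses of Theorem \ref{general} and set
$$c_0:=\sk_\G(\P)/|m| .$$
The following is a form of Margulis's thickening argument \cite{Margulis}; compare \cite[Thm.~3]{Babillot}. The thickening need not be small in the stable direction, so no local charts are required.

\begin{Prop}\label{resample}
Let $\lambda$ be a finite Borel measure on $\T^1(\B)$ whose image under $u\mapsto u^+$ is absolutely continuous with respect to $\nu$. For $\psi\in C_c(\G\ba\T^1(\B))$, viewed as a function on $\T^1(\B)$,
$$\lim_{t\to\infty}\lambda(\psi\circ g^t)=\frac{|\lambda|}{|m|}\,m(\psi).$$
\end{Prop}

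\begin{proof}
For $\eta\ne u^+$, let $u_\eta$ be the vector with backward endpoint $\eta$ and with the same $u^+$ and $r^+$ as $u$. It lies on the stable horosphere of $u$, so the distance between $g^tu$ and $g^tu_\eta$ tends to $0$. Since $\psi$ is uniformly continuous, $\psi(g^tu)-\psi(g^tu_\eta)\to0$.

Fix $\e>0$. Let $\nu^\xi$ be the restriction of $\nu$ to $\S-\{\xi\}$, scaled to have mass one. Define a measure $\lambda'$ of mass $|\lambda|$ by
$$\lambda'(Y):=\int\!\!\int\frac1\e\int_0^\e\chi_Y(g^su_\eta)\,ds\,d\nu^{u^+}(\eta)\,d\lambda(u).$$
Suppose $\tilde m(Y)=0$. By Fubini's theorem, for $\nu$-almost every $\xi$, the set $Y$ meets the flow line from $\eta$ to $\xi$ in a set of length zero for $\nu$-almost every $\eta\ne\xi$. The hypothesis on $\lambda$ then gives $\lambda'(Y)=0$. So the projection of $\lambda'$ to $\G\ba\T^1(\B)$ has a density in $L^1(m)$, and Theorem \ref{classical}(c) shows that $\lambda'(\psi\circ g^t)\to|\lambda|\,m(\psi)/|m|$.

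By the first paragraph and dominated convergence,
$$\limsup_{t\to\infty}|\lambda(\psi\circ g^t)-\lambda'(\psi\circ g^t)|
\le|\lambda|\sup_{0\le s\le\e}\|\psi\circ g^s-\psi\|_\infty .$$
The right side tends to $0$ with $\e$.
\end{proof}

For planes, this recovers the equidistribution theorem of \cite{OSorbit} and \cite[Thm.~1]{PPskin}:

\begin{Cor}\label{unfold}
For every $F\in C_c(\T^1(\B))$,
$$\lim_{t\to\infty}\sum_{C\in\P}\sigma_C(F\circ g^t)=c_0\,\tilde m(F).$$
\end{Cor}

\begin{proof}
In the notation of Definition \ref{skin}, let $\lambda=\sum_i\sigma_{C_i}|_{D_i}$. Then $|\lambda|=\sk_\G(\P)$ and $\sum_{\gamma\in\G}\gamma_*\lambda=\sum_{C\in\P}\sigma_C$. Apply Proposition \ref{resample} to $\lambda$ and $\psi=\sum_{\gamma\in\G}F\circ\gamma$, for which $m(\psi)=\tilde m(F)$.
\end{proof}

\section{Uniform distribution along the dilates $RA$}

Mark an arbitrary point $z_C$ on each circle $C\in\P$, and put
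$$w_C:=2\Curv(C)\,z_C\in\br^3 .$$
Define a measure $\mu$ on $\br^3-\{0\}$ in polar coordinates by
$$d\mu(r\xi)=r^{\delta-1}\,dr\,d\nu(\xi).$$
This is the measure on the space of horospheres studied in \cite{Burger,Roblin}; we need only its formula. For $U\subset\S$, write $\br_+U=\{r\xi:r>0,\ \xi\in U\}$.

\begin{Prop}\label{dilate}
Let $A$ be a Borel set with compact closure in $\br^3-\{0\}$ and with $\mu(\partial A)=0$. Then
$$\lim_{R\to\infty}R^{-\delta}\,\#\{C\in\P:w_C\in RA\}=c_0\,\mu(A).$$
\end{Prop}

\begin{proof}
Choose a circle of $\nu$-measure zero which separates two points of $\Lambda$, and cut $A$ in two along the cone over this circle. Treating each piece separately, we may assume that $\overline A$ misses the ray through some point of $\Lambda$. There are then open sets $U,V\subset\S$, at spherical distance $2\alpha>0$ from each other, with $\overline A\subset\br_+U$ and $\nu(V)>0$. Fix $k\in C_c(V)$ with $k\ge0$ and $\nu(k)=1$.

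For $f\in C_c(\br_+U)$, the function
$$F_f(u):=f\big(r^-(u)\,u^-\big)\,k(u^+)\,r^+(u)^{-\delta}$$
belongs to $C_c(\T^1(\B))$, and Definition \ref{bms} gives $\tilde m(F_f)=\mu(f)$. With $R=e^t$, \eqref{weight} gives $\sigma_C(F_f\circ g^t)=R^{-\delta}I_C(f,R)$, where
$$I_C(f,R):=\int_{u\in C^\dagger}f\Big(\frac{r^-(u)\,u^-}{R}\Big)\,k(u^+)\,d\nu(u^+).$$
So Corollary \ref{unfold} says that
\begin{equation}\label{smooth}
\lim_{R\to\infty}R^{-\delta}\sum_{C\in\P}I_C(f,R)=c_0\,\mu(f).
\end{equation}

Let $\e>0$. Since $\mu(\partial A)=0$, there are $f_\pm\in C_c(\br_+U)$ with values in $[0,1]$ such that $\supp f_-$ lies in the interior of $A$, $f_+=1$ on a neighborhood of $\overline A$, and $\mu(f_+-f_-)<\e$. By \eqref{smooth}, it suffices to show that, once $R$ is large, every circle $C\in\P$ satisfies
\begin{equation}\label{sandwich}
I_C(f_-,R)\le\chi_A(w_C/R)\le I_C(f_+,R).
\end{equation}
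Note that $0\le I_C(f_\pm,R)\le1$. None of the lower bounds imposed on $R$ below depends on $C$.

Suppose $I_C(f_-,R)>0$. Then $F_{f_-}(g^tu)>0$ for some $u\in C^\dagger$. As $r^+$ is bounded on $\supp F_{f_-}$, we have $r^+(u)=r^+(g^tu)/R\le1$ for large $R$. By Lemma \ref{linear}, $w_C/R$ is within $3/R$ of $\supp f_-$, and so lies in $A$ for large $R$. This proves the first inequality.

Suppose $w_C/R\in A$. Then $z_C\in U$ and $\theta=\theta(C)=O(1/R)$. For large $R$, the center of $C$ is thus at distance at least $\alpha$ from $V$, and
$$\rho_C(\xi)\ge\frac{\cos\theta-\cos\alpha}{\sin\theta}\ge1\qquad\text{for all }\xi\in V .$$
By \eqref{weight}, each $\xi\in V$ is the forward endpoint of a vector $u\in C^\dagger$ with $r^+(u)\le1$. By Lemma \ref{linear}, $r^-(u)u^-/R$ is within $3/R$ of $A$, so $f_+$ equals $1$ there for large $R$. Hence $I_C(f_+,R)=\nu(k)=1$, which completes the proof of \eqref{sandwich}.
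\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
Choose the marked point $z_C$ in $C\cap E$ whenever this set is nonempty. Then $C$ meets $E$ if and only if $z_C\in E$. The set
$$A:=\{r\xi:\xi\in E,\ 1/2\le r<1\}$$
has $\mu(\partial A)=0$ and $\mu(A)=(1-2^{-\delta})\nu(E)/\delta$. Put
$$q(R):=R^{-\delta}\,\#\{C\in\P:w_C\in RA\}.$$
By Proposition \ref{dilate}, $q(R)\to c_0\mu(A)$ as $R\to\infty$. By local finiteness, $q$ vanishes near $0$ and is bounded on bounded intervals, so it is bounded on $(0,\infty)$. Let $n_0<\infty$ be the number of great circles of $\P$ meeting $E$. Sorting the other circles dyadically by $|w_C|$, we get
$$\frac{N_T(\P,E)-n_0}{(2T)^\delta}=\sum_{n\ge0}2^{-n\delta}\,q(2^{1-n}T).$$
By dominated convergence, the sum tends to $c_0\mu(A)/(1-2^{-\delta})=c_0\nu(E)/\delta$. This is \eqref{asym}.
\end{proof}

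\begin{proof}[Proof of Theorem \ref{main}]
We have $0<|m|<\infty$ by Theorem \ref{classical}(a). Lemma \ref{parabolic} and Proposition \ref{compact}, applied to the finitely many $C_i$, give $\sk_\G(\P)<\infty$. So Theorem \ref{general} yields \eqref{asym}. Finally, if $\sk_\G(\P)=0$, then every $\sigma_C$ vanishes, and so $\Lambda=\supp\nu$ is contained in every $C\in\P$. This is impossible, because $\Lambda$ and $\P$ are infinite while two distinct circles share at most two points.
\end{proof}

\end{document}
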